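# Solving zero-sum POSGs with a sample size independent of the state and observation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escudie, Sabatelli, Buffet and Dibangoye reduce zero-sum partially observable stochastic games (zs-POSGs) losslessly to transition-independent games. They also bound the exploitability of point-based value iteration by the density of its sample. We strengthen both results. We give a lossless reduction to a finite transition-independent game that keeps the original actions and can be simulated locally. From it we obtain an ε-optimal planner for arbitrary zs-POSGs whose sample size does not depend on the numbers of states and observations. For fixed accuracy, discount factor and number of actions, it runs in time linear in the model size. Previous bounds were polynomials whose degree grows with the effective horizon $H$. We also prove a matching lower bound: for a fixed number of actions and fixed small ε, the optimal sample size is $2^{2^{\Theta(H)}}$.

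## 1. Setting and previous results

A zs-POSG $M$ has a finite state set $S$, finite action sets $\mathcal A_1,\mathcal A_2$, and finite observation sets. The initial state has law $b$. At each stage $t=0,\dots,\ell$ the players act simultaneously, and player 2 pays player 1 the amount $\gamma^t r(s_t,a^1_t,a^2_t)$. Then $(s_{t+1},o^1_{t+1},o^2_{t+1})$ is drawn from $p(\cdot\mid s_t,a^1_t,a^2_t)$.

Player $i$ sees only his *history* $(a^i_0,o^i_1,\dots,a^i_{t-1},o^i_t)$, and a *policy* maps histories to distributions over actions. A public observation is included in both players' observations. We write $-i$ for the other player.

We normalise $|r|\le1$. We allow $\gamma=1$ when $\ell<\infty$, and $\ell=\infty$ when $\gamma<1$. Payoffs lie in $[-B,B]$, where $B=\sum_{t=0}^{\ell}\gamma^t$.

The *exploitability* of a strategy is the distance between the value of the game and the payoff that the strategy guarantees. For $0<\varepsilon\le1/2$, a strategy is *ε-optimal* if its exploitability is at most $2B\varepsilon$. We use the following parameters:

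- $A\ge2$ and $Z$ bound the numbers of actions and observations of each player.
- $|M|$ is the number of nonzero entries of $p$.
- $H=\min\{\ell+1,\ \lceil \ln(2/\varepsilon)/(1-\gamma)\rceil\}$ is the effective horizon, with $H=\ell+1$ if $\gamma=1$.
- $X$ is the total number of histories at stages $t<H$. In general it is of order $(AZ)^{H-1}$.

**The results of [1].** The main theorem of [1] reduces $M$ losslessly to a transition-independent game, preserving payoffs, equilibria and information constraints. Its local states are sets of occupancy distributions and its actions are whole decision rules, so both spaces are continua.

The quantitative theorem of [1] bounds the exploitability of point-based value iteration by
$$4\delta\sum_{t=0}^{\ell}(t+1)\gamma^t .$$
Here $\delta$ is the $\ell_1$ covering radius of the sample among the reachable laws of (state, player 1's history), conditioned on player 2's history.

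To certify ε-optimality this bound needs $\delta\le1/4$, which can require $\exp(Z^{\ell-1}/8)$ sample points. To see this, let player 1 receive independent uniform observations and player 2 receive none. Let player 1 play a fixed action until stage $\ell-1$, and then a Boolean function $\varphi$ of his observations. Two functions whose stage-$\ell$ laws lie within $1/4$ of one sample point disagree on at most a quarter of the $Z^{\ell-1}$ inputs. By Hoeffding's inequality, one point therefore covers at most a fraction $\exp(-Z^{\ell-1}/8)$ of all $\varphi$.

**Other results.** The later papers [2,3] make the updates cheaper, but still optimise decision rules indexed by histories. The best general guarantees I know come from extensive-form methods:

- The sequence-form linear program [4] solves the $H$-stage game in time polynomial in $X$ and $|M|$.
- Fiegel et al. [5] use $\widetilde O(\mathrm{poly}(H)\,AX/\varepsilon^2)$ sampled plays. They show that linear dependence on $X$ is necessary when learning from plays alone.

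Becker and Sunberg [6] use particles to remove the direct dependence on $|S|$. Their policies take a default action outside the sampled tree. Such a policy needs a sample that grows with $Z$, since $N$ sampled histories cover only a fraction $N/Z$ of $Z$ equally likely observations.

For MDPs and fully observable stochastic games, sparse sampling needs only $(AH/\varepsilon)^{O(H)}$ samples, whatever the size of the model [7,8]. To my knowledge, no bound independent of $|S|$ and $Z$ had been established for general zs-POSGs.

## 2. New results

A *transition-independent game* consists of two independent MDPs. Each player observes and controls only his own, and the stage payoff depends on both state–action pairs. Throughout, arithmetic operations and uniform random draws have unit cost.

**Theorem 1 (finite lossless reduction).** Every zs-POSG $M$ has a transition-independent game $M^\circ$, with the same action sets and finitely many local states per stage, such that the following hold.

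(a) Each player has the same policies in both games, up to unreachable histories. Every pair of policies has the same expected payoff at every stage. Hence values, equilibria and exploitabilities coincide.

(b) Let $\lambda\in[0,1]$ be a function of the first $H$ stages of a play of $M$, and fix $\pi_{-i}$. There is a terminal cost $c\in[0,A^H]$ in player $i$'s $H$-stage local MDP whose expectation under every $\pi_i$ equals $\mathbb E_{\pi_i,\pi_{-i}}\lambda$.

(c) A local rollout can be sampled with $O(H|M|)$ operations and at most $H$ evaluations of $\pi_i$. An unbiased estimate of $c$, lying in $[0,A^H]$, can be sampled with $O(H|M|)$ operations, $H$ evaluations of $\pi_{-i}$ and one of $\lambda$.

A policy table has order $X$ entries, so a faster algorithm must represent its strategy implicitly. As in [7], a *planner* is a randomised algorithm that is given the model, receives one player's observations as they arrive, and outputs his actions. It is thus a mixed strategy.

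**Theorem 2 (upper bound).** Put
$$T=\left\lceil\frac{64H^2A^H\ln A}{\varepsilon^2}\right\rceil,\qquad N=\min\{(2AH+1)^T,\ TAX\}.$$
There is a planner, for either player, that is ε-optimal in every zs-POSG. During a play it samples at most $N$ trajectories, reads at most $HN$ rewards, and performs $O(H^2|M|N)$ operations.

The value can be estimated within $2B\varepsilon$, with probability at least $1-\beta$, at $O(\varepsilon^{-2}\log(2/\beta))$ times this cost.

The first bound on $N$ involves neither $|S|$ nor $Z$. For fixed $A$, $\varepsilon$ and $\gamma<1$, the running time is therefore $O(|M|)$, in place of $|M|^{\Theta(H)}$. The second bound shows that the planner is also always polynomial in the size of the sequence form and in $A^H/\varepsilon$.

Let $N^*(\ell,\gamma,\varepsilon,A)$ be the least number of reward entries per play that suffices for a planner to be ε-optimal in all games with these parameters. The planner may know $p$ and $b$ and use unlimited computation.

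**Theorem 3 (lower bound).** Suppose $\gamma\ge1/2$, $\varepsilon\le10^{-10}$ and $d:=\lfloor H/4400\rfloor\ge1$. Then, already for $A=2$,
$$N^*\ge2^{2^d-1}.$$
The same number of reads is needed to estimate the value within $2B\varepsilon$ with probability greater than $1/2$.

**Corollary 4.** Fix $A\ge2$, let $\varepsilon\le10^{-10}$, and let $H$ be sufficiently large.

- For $\ell=\infty$ and $1/2\le\gamma<1$, we have $\log\log N^*=\Theta\big(\log(1/\varepsilon)/(1-\gamma)\big)$.
- For $\gamma=1$ and fixed $\varepsilon$, we have $\log\log N^*=\Theta(\ell)$.

*Proof.* Theorem 2 gives $\log\log N^*=O(H+\log(1/\varepsilon))$, and Theorem 3 gives $\log\log N^*=\Omega(H)$. In both cases $\log(1/\varepsilon)=O(H)$. ∎

In particular, no reduction can transfer the singly exponential sample bound for stochastic games to zs-POSGs.

## 3. The reduction

We use a change of measure, an idea that goes back to Witsenhausen's static reduction [9]. The reference measure is uniformly random play, as in the single-agent method of [10]. This choice keeps the bound in part (b) independent of the observation sets.

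**Proof of Theorem 1.** Let $U$ be the law of the play when both players act uniformly at random. For an initial segment $\omega$ of a play, let $\omega^i$ be player $i$'s actions and observations in it. For such a record $y$ and a policy $\pi_i$, define
$$w_{\pi_i}(y)=\prod_t|\mathcal A_i|\,\pi_i(a_t\mid h_t).$$
The product runs over the actions $a_t$ in $y$, and $h_t$ is the history preceding $a_t$. The factors coming from $b$ and $p$ are the same under all policies, so
$$\Pr\nolimits_{\pi_1,\pi_2}(\omega)=U(\omega)\,w_{\pi_1}(\omega^1)\,w_{\pi_2}(\omega^2).\tag{1}$$
In particular, histories of $U$-probability zero never occur.

The local states of player $i$ are his histories $h$ with $U(h)>0$. Action $a$ leads from $h$ to $hao$ with probability $U(hao)/U(ha)$. Since $U(ha)=U(h)/|\mathcal A_i|$, these probabilities telescope. The local MDP therefore produces the record $y$ with probability
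$$U(y)\,w_{\pi_i}(y).\tag{2}$$

For stage-$t$ state–action pairs $y_1,y_2$, define the stage payoff
$$\rho(y_1,y_2)=\frac{\mathbb E_U\big[r(s_t,a^1_t,a^2_t)\,\mathbf 1\{y_1\text{ and }y_2\text{ occur}\}\big]}{U(y_1)\,U(y_2)}.$$

*(a)* A local state is a history, so the policies are the same. By (2) and independence, the expected stage-$t$ payoff in $M^\circ$ is $\mathbb E_U[r(s_t,a^1_t,a^2_t)\,w_{\pi_1}w_{\pi_2}]$. By (1), this is the expected stage-$t$ payoff in $M$.

*(b)* Let $\omega$ now range over $H$-stage plays, ending with the actions of stage $H-1$. Put
$$c(y)=\mathbb E_U\big[\lambda(\omega)\,w_{\pi_{-i}}(\omega^{-i})\ \big|\ \omega^i=y\big].\tag{3}$$
The integrand lies in $[0,A^H]$. By (1), $\mathbb E_{\pi_i,\pi_{-i}}\lambda=\sum_yU(y)w_{\pi_i}(y)c(y)$. By (2), this is the expected terminal cost.

*(c)* Take $i=1$. Along player 1's record, compute $\phi_0=b$ and
$$\phi_{t+1}(s')=\sum_{s,a^2,o^2}\phi_t(s)\,p(s',o^1_{t+1},o^2\mid s,a^1_t,a^2).$$
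Then $\phi_t$ is proportional to the law of $s_t$ under $U$ given player 1's history. To sample a local transition, draw $(s,a^2,s',o^1,o^2)$ with probability proportional to $\phi_t(s)\,p(s',o^1,o^2\mid s,a^1_t,a^2)$, and keep $o^1$.

Given $\omega^1=y$, the $U$-probability of $\omega$ is proportional to $b(s_0)$ times the product of its transition probabilities. It can therefore be sampled backwards. Draw $s_{H-1}$ proportionally to $\phi_{H-1}$ and draw $a^2_{H-1}$ uniformly. Then, for $t=H-2,\dots,0$, draw $(s_t,a^2_t,o^2_{t+1})$ proportionally to
$$\phi_t(s_t)\,p(s_{t+1},o^1_{t+1},o^2_{t+1}\mid s_t,a^1_t,a^2_t).$$
Each step scans $p$ once. The integrand of (3), evaluated at this $\omega$, is the required estimate. ∎

**Remark.** No lossless reduction of this kind can be small. Suppose both players see the same independent uniform signals, and the only reward is $a^1a^2$ at stage $\ell$, with $a^i\in\{\pm1\}$. For $\gamma>0$, the payoff matrix has rank at least $Z^\ell$. In a transition-independent game the payoff is bilinear in the two occupation measures. So any reduction that maps each player's policies separately and preserves payoffs needs at least $Z^\ell$ stage–state–action triples per player. Our planner therefore uses parts (b) and (c) and never constructs $M^\circ$.

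## 4. The planner

We first define a self-play process on all histories. It runs a no-regret rule at every local state, as in online MDPs [11] and counterfactual regret minimisation [12]. We then evaluate only the entries needed in the actual play, following the local simulation principle of Parnas and Ron [13].

We need a standard bound for multiplicative weights.

**Lemma 5.** Let $g_1,\dots,g_T$ be nonnegative vectors indexed by at most $A$ actions, and let $\eta>0$. Let $\pi_1$ be uniform and $\pi_{k+1}(a)\propto\pi_k(a)/(1+\eta g_k(a))$. Then for every distribution $\sigma$,
$$\sum_k\langle\pi_k-\sigma,g_k\rangle\le\frac{\ln A}{\eta}+\eta\sum_k\langle\pi_k,g_k^2\rangle,$$
where $g_k^2$ is the coordinatewise square.

*Proof.* Let $W_k=\sum_a\prod_{j<k}(1+\eta g_j(a))^{-1}$. For $x\ge0$ we have $e^{-x}\le(1+x)^{-1}\le1-x+x^2$. The upper bound gives
$$\ln(W_{k+1}/W_k)\le-\eta\langle\pi_k,g_k\rangle+\eta^2\langle\pi_k,g_k^2\rangle .$$
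The lower bound gives $\ln W_{T+1}\ge-\eta\sum_kg_k(a)$ for every $a$. Sum over $k$, use $W_1\le A$, and average over $a\sim\sigma$. ∎

### 4.1 The process

Let $R_H$ be the discounted payoff of the first $H$ stages, and let $B_H=\sum_{t<H}\gamma^t$. Define the losses
$$\lambda_1=\frac{B_H-R_H}{2B_H},\qquad\lambda_2=1-\lambda_1,$$
which lie in $[0,1]$. Write $J_i(\pi_i,\pi_{-i})$ for the expectation of $\lambda_i$. Put $K=A^H$ and $\eta=\varepsilon/(8HK)$.

Start with uniform policies $\pi_{1,1},\pi_{2,1}$. At iteration $k$, do the following for every player $i$, local state $h$ at a stage $t<H$, and action $a$. Use an independent random seed for each $(i,k,h,a)$.

1. Run the local MDP from $(h,a)$ under $\pi_{i,k}$, obtaining a complete $H$-stage record $y$.
2. Draw a trajectory $\omega\sim U(\cdot\mid\omega^i=y)$.
3. Set $\hat q_{i,k}(h,a)=\lambda_i(\omega)\,w_{\pi_{-i,k}}(\omega^{-i})\in[0,K]$.

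Then update
$$\pi_{i,k+1}(a\mid h)\ \propto\ \frac{\pi_{i,k}(a\mid h)}{1+\eta\,\hat q_{i,k}(h,a)}.$$

The mixed strategy $\bar\pi_i$ privately draws all the seeds and a uniform $k\in\{1,\dots,T\}$. It follows $\pi_{i,k}$ for $H$ stages and plays a fixed action afterwards.

### 4.2 Exploitability

Fix $i$ and a policy $\sigma$ of player $i$ that does not depend on the seeds. Let $\mu_t$ be the law of the stage-$t$ local state under $\sigma$. By transition independence, $\mu_t$ does not depend on the opponent, so it is the same at every iteration.

Let $q_k(h,a)$ be the expected terminal cost (3), for $\lambda_i$ and $\pi_{-i,k}$, when player $i$ plays $a$ at $h$ and then follows $\pi_{i,k}$. Conditionally on the earlier iterations,
$$\mathbb E\,\hat q_{i,k}(h,a)=q_k(h,a),\qquad\mathbb E\,\hat q_{i,k}(h,a)^2\le K\,q_k(h,a).\tag{4}$$

Let $J_k^t\in[0,1]$ be player $i$'s expected loss against $\pi_{-i,k}$ when he follows $\sigma$ before stage $t$ and $\pi_{i,k}$ from stage $t$ on. By Theorem 1(b), for $0\le t<H$,
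$$J_k^t=\mathbb E_{h\sim\mu_t}\langle\pi_{i,k}(\cdot\mid h),q_k(h,\cdot)\rangle,\qquad J_k^{t+1}=\mathbb E_{h\sim\mu_t}\langle\sigma(\cdot\mid h),q_k(h,\cdot)\rangle.\tag{5}$$

Apply Lemma 5 at each $h$ with $g_k=\hat q_{i,k}(h,\cdot)$. Take expectations over the seeds and average over $h\sim\mu_t$. By (4) and (5),
$$\sum_k\mathbb E\,[J_k^t-J_k^{t+1}]\le\frac{\ln A}{\eta}+\eta K\sum_k\mathbb E\,J_k^t\le\frac{\ln A}{\eta}+\eta KT.$$
Sum over $t<H$ and divide by $T$. This gives
$$\frac1T\sum_k\mathbb E\,J_i(\pi_{i,k},\pi_{-i,k})-J_i(\sigma,\bar\pi_{-i})\le\frac{H\ln A}{\eta T}+\eta HK\le\frac\varepsilon4 .$$

Add these inequalities for the two players and use $\lambda_1+\lambda_2=1$. For all policies $\sigma_1,\sigma_2$,
$$1-J_1(\sigma_1,\bar\pi_2)-J_2(\sigma_2,\bar\pi_1)\le\varepsilon/2 .$$
Equivalently,
$$\mathbb E_{\sigma_1,\bar\pi_2}R_H-\mathbb E_{\bar\pi_1,\sigma_2}R_H\le\varepsilon B_H.\tag{6}$$

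If $H<\ell+1$, the omitted stages contribute at most $\gamma^HB\le\varepsilon B/2$ in absolute value to any payoff. So the difference in (6) is at most $2B\varepsilon$ for the full payoffs. The value lies between the guarantees of $\bar\pi_1$ and $\bar\pi_2$, so both strategies are ε-optimal.

### 4.3 Local evaluation

The planner draws $k$ and computes $\pi_{i,k}(\cdot\mid h)$ only at the $H$ histories that it meets. It does so recursively, drawing each seed when it is first needed and storing every result. The seeds are independent, so this implements $\bar\pi_i$ exactly.

Computing $\pi_{i,k}(\cdot\mid h)$ requires the estimates $\hat q_{i,j}(h,a)$ for all $j<k$ and all $a$. Each estimate requires one trajectory and at most $2H$ evaluations of policies of index $j$. So one evaluation of index $k$ uses at most $n_k$ trajectories, where
$$n_1=0,\qquad n_{k+1}=n_k+A(1+2Hn_k).$$
It follows that $n_k+1\le(2AH+1)^{k-1}$. A whole play therefore uses at most $Hn_T\le(2AH+1)^T$ trajectories. No estimate is computed twice, so it also uses at most $TAX$.

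Each trajectory needs $H$ rewards and $O(H^2|M|)$ operations, including the look-ups of stored histories in a trie.

To estimate the value, let independent copies of the two planners play each other, and average $R_H$ over independent plays. By (6) and the truncation bound, its mean is within $3\varepsilon B/2$ of the value. By Hoeffding's inequality, $O(\varepsilon^{-2}\log(2/\beta))$ plays estimate that mean within $\varepsilon B/2$ with probability at least $1-\beta$. This proves Theorem 2. ∎

## 5. The lower bound

Player 1 will announce a number that takes $2^{2^d-1}$ reward queries to determine. A referee, implemented by the hidden state, then rewards whichever player is right about the announcement. The referee uses only $O(d)$ bits from the players.

Binary search between competing provers, using low-degree curves and secret check points, is due to Feige and Kilian [14]. A union bound over all tests would require a field that grows with $d$, and would lose a logarithm in the top exponent. We keep the field constant by making each successful test produce new secret check points, and by backtracking as in noisy binary search [15].

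### 5.1 A number that is hard to find

Let $\mathbb F$ be the field with 1024 elements, and let $D=2^d$. Let $V$ be the $\mathbb F$-vector space with basis $e_\alpha$, where $\alpha$ ranges over the binary words of length at most $D-1$. Define linear maps by $L_0e_\alpha=e_{\alpha0}$ and $L_1e_\alpha=e_{\alpha1}$, both taken to be zero when $|\alpha|=D-1$.

For a square matrix $Q$ indexed by this basis, define
$$f_1(x)=x^{\mathsf T}Qx,\qquad f_{j+1}(x)=f_j(L_0x)+f_j(L_1x).$$
Every $f_j$ is a quadratic form. Put
$$\kappa(Q)=f_D(e_\emptyset)=\sum_{|\alpha|=D-1}Q_{\alpha\alpha}.$$

**Lemma 6.** Let $Q$ be uniformly random. Suppose an algorithm adaptively evaluates $f_1$ at fewer than $2^{D-1}$ points. Conditionally on its coins and the answers, $\kappa(Q)$ is uniform on $\mathbb F$.

*Proof.* Fix the coins and the answers, and let $x_1,\dots,x_m$ be the resulting queries. Then $Q$ is uniform on the affine space where the linear functionals $\langle Q,x_jx_j^{\mathsf T}\rangle$ take the observed values.

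We have $\kappa(Q)=\langle Q,E\rangle$ for a diagonal matrix $E$ of rank $2^{D-1}>m$. So $E$ is not in the span of the matrices $x_jx_j^{\mathsf T}$. Hence $\kappa$ is a nonconstant affine function on that space, and is uniformly distributed. ∎

### 5.2 The protocol

All messages between the referee and a player are private. Fix distinct $\theta_1,\dots,\theta_4\in\mathbb F$.

A *token* of level $j$ is a triple $(y,z,i)$ with $y\in V$, $z\in\mathbb F$ and an *owner* $i\in\{1,2\}$. It is *true* if $z=f_j(y)$, and *false* otherwise.

**The procedure $\mathrm{Test}(j,i,x,y,z)$.** The referee draws $y',y''\in V$ and $\tau\in\mathbb F\setminus\{\theta_1,\dots,\theta_4\}$, independently and uniformly. Let $C:\mathbb F\to V$ be the unique polynomial curve of degree at most 4 with
$$C(\theta_1)=L_0x,\quad C(\theta_2)=L_1x,\quad C(\theta_3)=y',\quad C(\theta_4)=y'',\quad C(\tau)=y.$$
Player $i$ receives $(j,C)$ and answers with a univariate polynomial $g$ of degree at most 8. The test *passes* if $g(\tau)=z$. A passed test produces two tokens of level $j$:
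$$(y',g(\theta_3),i)\quad\text{and}\quad(y'',g(\theta_4),i).$$

**The stack.** The referee keeps a stack of *frames* $(u,v,x,c)$ with $0\le u<v\le D$. A frame records player 1's claim that $f_v(x)=c$. If $u>0$, it also holds one token of level $u$.

Player 1 first announces $c_0\in\mathbb F$, and the stack starts with the single frame $(0,D,e_\emptyset,c_0)$. Then $3d$ rounds are played. Each acts on the top frame $(u,v,x,c)$ as follows.

1. **Renewal** (skipped if $u=0$). The frame's token $(y,z,i)$ is spent on $\mathrm{Test}(u,-i,x,y,z)$.
   - If the test fails, player $-i$ is fined, the frame is removed, and the round ends.
   - If it passes, the first new token becomes the frame's token. The second is kept during this round as a *spare*.

2. **Verdict** (if $v=u+1$). If $u>0$, put $c^*=g(\theta_1)+g(\theta_2)$, where $g$ is the answer in step 1. If $u=0$, put $c^*=f_1(x)$. Player 2 is fined if $c^*=c$, and player 1 is fined otherwise. The frame stays on the stack.

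3. **Bisection** (if $v>u+1$). Put $j=(u+v)/2$. The referee draws a fresh uniform $y\in V$, sends $(j,y)$ to player 2, and receives some $z\in\mathbb F$. It runs $\mathrm{Test}(j,1,x,y,z)$.
   - If the test passes, it pushes $(j,v,x,c)$ with the first new token.
   - If the test fails, it pushes $(u,j,y,g(\tau))$, where $g$ and $\tau$ come from this test. If $u>0$, this frame receives the spare.

Each token is spent at most once. Frames with $u=0$ are never removed, so the stack is never empty.

A player is *truthful* if he answers $(j,C)$ with $f_j\circ C$ and answers $(j,y)$ with $f_j(y)$. The first answer is legal because $f_j$ is quadratic.

**Lemma 7.** Fix $Q$ and $c_0$. Let $G$ be player 1 if $c_0=\kappa(Q)$, and player 2 otherwise. If $G$ is truthful, then against every strategy of his opponent,
$$\mathbb E[\text{number of fines on the opponent}-\text{number of fines on }G]\ge d/2 .$$

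*Proof.* It suffices to consider a pure strategy of the opponent.

*Step 1: there are at least $d$ fines.* Each push halves $v-u$, so at most $d$ frames lie above the initial one. Every round has either one push and no fine, or one fine, no push and at most one removal. If there are $F$ fines in total, then $(3d-F)-F\le d$. Hence $F\ge d$.

*Step 2: in every frame, $c=f_v(x)$ if and only if $G$ is player 1.* This holds for the initial frame, and a passed bisection keeps $(v,x,c)$ unchanged. Consider a failed bisection. If $G$ is player 1, then $g(\tau)=f_j(y)$. If $G$ is player 2, then $g(\tau)\ne z=f_j(y)$.

*Step 3: lies rarely pass.* Call a test an *escape* if it passes although $g\ne f_j\circ C$. Only a test addressed to the opponent can be an escape.

In a test addressed to $G$, we have
$$g(\tau)=f_j(y),\qquad g(\theta_1)=f_j(L_0x),\qquad g(\theta_2)=f_j(L_1x).$$
These values do not depend on $y'$ or $y''$, and the opponent sees neither $C$ nor $g$. The tokens produced are true, and their points and values are not used until the tokens are spent. We may therefore postpone drawing the point of each token owned by $G$ until it is spent. This does not change the joint law of the opponent's observations, the test outcomes and the fines.

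After this change, every test addressed to the opponent uses a fresh uniform point $y$, which he has not seen, and the value $z=f_j(y)$. In a renewal, this is because the token belongs to $G$. In a bisection, it is because $G$ is then player 2.

Condition on everything before $y$ is drawn, and on $y'$ and $y''$. For each $\tau$, the map $y\mapsto C$ is a bijection from $V$ onto the curves of degree at most 4 with the prescribed values at $\theta_1,\dots,\theta_4$. This set of curves does not depend on $\tau$. Hence $C$, and therefore $g$, is independent of $\tau$.

The test passes exactly when $g(\tau)=f_j(C(\tau))$. Distinct polynomials of degree at most 8 agree at no more than 8 points. So each test is an escape with probability at most $8/1020$. There are at most $6d$ tests, so the expected number of escapes is at most $48d/1020$.

*Step 4: every fine on $G$ comes from an escape.* If $G$ is fined in a renewal, the token spent was false, so an escape produced it. If $G$ is fined in a verdict, then $c^*\ne f_v(x)$ by Step 2. Since $f_{u+1}(x)=f_u(L_0x)+f_u(L_1x)$ for $u>0$, this forces $u>0$ and makes that round's renewal an escape.

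One escape thus accounts for at most three fines on $G$, through two tokens and one verdict. The expected number of fines on $G$ is therefore at most $144d/1020<d/4$. With Step 1, the expected difference is at least $d-2(d/4)=d/2$. ∎

### 5.3 The protocol as a zs-POSG

Give each player two actions, so that he sends one bit per stage. The announcement takes 10 stages, and a polynomial of degree at most 8 takes 90.

Each round uses two blocks of 90 stages, one for the renewal and one for the bisection. The two questions in a bisection are asked simultaneously, which is possible because $C$ does not depend on $z$. Each question is delivered as the private observation preceding its block. All other observations are blank, and unused bits are ignored.

The protocol takes $540d+10\le n:=550d$ stages, and $n\le H/8$. The hidden state records the clock, the stack, the current round's random draws and the bits received. All these sets are finite. Afterwards the game stays in a state with zero reward.

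A fine is paid to the other player at the last stage $t$ of its round, and its size is $\gamma^{n-t}\le1$. Every fine thus has discounted value $\gamma^n$. Call this game $M_Q$.

The referee uses $Q$ only in verdicts with $u=0$, and these affect only the reward. So $p$ and $b$ do not depend on $Q$, and each reward entry can be computed from at most one evaluation of $f_1$.

**Proof of Theorem 3.** Put $\Delta=\gamma^nd/2$. We first check that $\Delta>2B\varepsilon$. Since $\gamma\ge1/2$ and $(1-\gamma)H\le2\ln(2/\varepsilon)$,
$$\gamma^n\ge e^{-2(1-\gamma)n}\ge e^{-(1-\gamma)H/4}\ge\sqrt{\varepsilon/2}.$$
Also $B\le H\le8800d$. For $\varepsilon\le10^{-10}$ it follows that
$$\Delta\ge\frac{B\sqrt{\varepsilon/2}}{17600}>2B\varepsilon .$$

By Lemma 7, the value of $M_Q$ is at least $\Delta$, because player 1 can announce $\kappa(Q)$ and play truthfully.

Now take a planner for player 1 that reads fewer than $2^{D-1}$ rewards, and let $Q$ be uniform. By Lemma 6, its announcement is correct with probability $1/1024$. There are at most $3d$ fines. So by Lemma 7, its expected payoff against a truthful player 2 is at most
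$$\gamma^n\Big(\frac{3d}{1024}-\frac{1023}{1024}\cdot\frac d2\Big)<0 .$$
For some $Q$, its exploitability therefore exceeds $\Delta$, and it is not ε-optimal.

For value estimation, modify the game so that $c_0$ is always $0$. By Lemma 7, the value is at least $\Delta$ when $\kappa(Q)=0$ and at most $-\Delta$ when $\kappa(Q)=1$. By Lemma 6, an algorithm with fewer than $2^{D-1}$ reads has the same output law under these two conditions. It cannot be within $2B\varepsilon$ of the value with probability greater than $1/2$ under both. ∎

## 6. Scope

The running-time gain over tabular methods concerns large observation sets. For small $Z$, the methods of [4,5] can be faster. Theorem 3 concerns sample bounds that hold uniformly over all state and observation sets, and is not a lower bound on time as a function of $|M|$. The bounds match for fixed $A$, up to the constant in the top exponent, which I have not optimised. For growing $A$, a factor $\log A$ remains between them in that exponent.
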